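# Gelfand–Zeitlin branching of quantum toroidal evaluation modules beyond the generic case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin, Jimbo and Mukhin decomposed the Wakimoto modules of $U_q'\widehat{\mathfrak{gl}}_n$ under $n$ commuting quantum toroidal $\mathfrak{gl}_1$ algebras, for generic $q$, level and Gelfand–Zeitlin parameters. We prove their decomposition for every $q$ that is not a root of unity, under explicit conditions that allow integral and fractional levels. We also obtain branching rules for modules their theorem excludes, including all Weyl modules at generic level. As a consequence, quantum toroidal $\mathfrak{gl}_1$ is dense in the commutant of $U_q'\widehat{\mathfrak{gl}}_{n-1}$ on each such Weyl module.

## 1. Introduction

Miki's evaluation map [Mi] lets the quantum toroidal algebra $\mathcal E_n$ act on $U_q'\widehat{\mathfrak{gl}}_n$-modules with grading bounded above. A completion of $\mathcal E_n$ contains commuting quantum toroidal $\mathfrak{gl}_1$ algebras $\mathcal E^{(1)},\dots,\mathcal E^{(n)}$ [FJMM3]. They generate an affine Gelfand–Zeitlin algebra $\mathcal A$. The algebra $\mathcal E^{(n)}$ commutes with $U_q'\widehat{\mathfrak{gl}}_{n-1}$, and in [FJMM3, §1.2] it is expected to give the whole commutant.

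**Previous results.** The strongest branching theorem I know for evaluation modules in arbitrary rank is that of Feigin, Jimbo and Mukhin [FJM], stated below as Theorem 0. It treats generic Wakimoto modules at generic level, with $q$ outside an unspecified countable set.

Fock modules of $\mathcal E_n$, their tensor products and certain submodules were decomposed in [FJMM3]. Free-field models for $n=2$ appear in [FJM2]. The papers [FJMM2, JM, BMRT, FM] construct eigenbases for the Cartan currents of $\mathcal E_n$ itself, which is a different problem from restriction to $\mathcal A$. Undeformed decompositions of the kind considered here were proposed in [PR].

**New results.**

1. The decomposition of [FJM] holds with no genericity assumption on $q$, at every rational level other than $0,-1,\dots,-n$ as well as at generic level, under explicit conditions on the pattern. A direct sum decomposition persists for an arbitrary top row and arbitrary coincidences between rows (Theorem 1).
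2. When adjacent rows have integral differences, the summands become reducible. We find their composition factors and the subquotient of the Wakimoto module containing each one (Theorem 2).
3. We compute the $\mathcal A$-character of every Verma module, and hence of every highest weight module with known ordinary character (Theorem 3).
4. At generic level, all Weyl modules, and parabolic Verma modules with separated blocks, are explicit multiplicity-free sums of simple $\mathcal A$-modules (Theorem 4).
5. The expectation of [FJMM3] about the commutant holds on all these Weyl modules (Theorem 5).

Theorem 0 is an input, used at one parameter point with algebraically independent coordinates. I do not claim semisimplicity for integrable modules, or surjectivity onto the commutant in the completed algebra.

## 2. Setting and statements

### 2.1. Algebras

We use the conventions of [FJM]. Fix $n\ge2$, $\log q$, $\log d$ and $u\in\mathbb C^\times$. Put
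$$\kappa=(qd)^{-n/2},\qquad t=q^{-2},\qquad p_r=\kappa^2q^{2r},\qquad \Gamma=t^{\mathbb Z}\kappa^{2\mathbb Z}.$$
We always assume

**(N)** none of $q,p_0,\dots,p_n$ is a root of unity.

If $q$ is not a root of unity and $\kappa=q^k$ with $k\in\mathbb Q$, this means $k\notin\{0,-1,\dots,-n\}$. The standing assumption of [FJM], which we call generic level, is the stronger condition

**(I)** $q^a\kappa^b\ne1$ for all $(a,b)\in\mathbb Z^2\setminus\{0\}$.

Let $U$ be $U'_q\widehat{\mathfrak{gl}}_n$ at level $\kappa$. Its generators are the modes of $E_i(z),F_i(z)$ $(1\le i<n)$, the elements $H_{i,m}$ $(0\le i<n)$, and $q^{\pm\varepsilon_1},\dots,q^{\pm\varepsilon_n}$. The evaluation map with parameter $u$ [FJM, Theorem 4.1] supplies $E_0(z)$ and $F_0(z)$.

For $1\le r\le n$, let $\mathcal E^{(r)}$ be the algebra $\mathcal E'_{1,r-1}$ of fused currents in [FJM, §3.3]. Its three parameters are the inverses of
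$$t_1=p_r,\qquad t_2=t,\qquad t_3=p_{r-1}^{-1}.$$
We suppress their dependence on $r$. Section 3 shows that the defining formulas make sense under (N).

Let $e(z),f(z),\psi^\pm(z)$ be the images of the generating currents of $\mathcal E^{(r)}$ under the inverse Miki automorphism. The series $\psi^\pm(z)=\kappa^{\pm1}+O(z^{\mp1})$ commute, and
$$
\begin{gathered}
\psi^\pm(z)f(w)=A_w(z)f(w)\psi^\pm(z),\qquad \psi^\pm(z)e(w)=A_w(z)^{-1}e(w)\psi^\pm(z),\\
[e(z),f(w)]=\delta(z/w)\frac{\psi^+(z)-\psi^-(z)}{q-q^{-1}},\qquad A_w(z)=\prod_{i=1}^3\frac{z-t_i^{-1}w}{z-t_iw}.
\end{gathered}\tag{1}
$$
We grade modules by *depth*, the negative of the homogeneous degree. The modes of $f$ raise depth by one, those of $e$ lower it by one, and those of $\psi^\pm$ preserve it. The algebra $\mathcal A$ preserves $\mathfrak{gl}_n$-weights.

### 2.2. Modules

For a $U_q\mathfrak{gl}_n$-module $M$, let $\widehat M$ be the induced $U$-module, with the generators of positive degree acting on $M$ by zero. Let $y$ count depth. By the PBW theorem [B, BK], induction is exact and
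$$\operatorname{ch}\widehat M=\operatorname{ch}M\prod_{N\ge1}\prod_{a,b=1}^n(1-y^Ne^{\varepsilon_a-\varepsilon_b})^{-1}\tag{2}$$
whenever $M$ has finite-dimensional weight spaces. Write $\Delta(\nu)$ for the Verma module of $U_q\mathfrak{gl}_n$. Then $\widehat\Delta(\nu)$ is a Verma module of $U$.

A *pattern* is a complex array $\lambda=(\lambda_{r,i})_{1\le i\le r\le n}$. Write $|\lambda_r|$ for the sum of row $r$, and put
$$\alpha_{r,i}=i-1-\lambda_{r,i},\qquad \operatorname{wt}\lambda=\sum_r(|\lambda_r|-|\lambda_{r-1}|)\varepsilon_r,\qquad \tilde u=(-1)^nq^{n-1-|\lambda_n|}u.$$
For complex numbers, $a\ge b$ means $a-b\in\mathbb Z_{\ge0}$, and $a\sim b$ means $t^{a-b}\in\Gamma$.

A row is *regular* if its entries are pairwise inequivalent. A pattern is *aligned* if any two equivalent entries in the same row or in adjacent rows differ by an integer.

Let $\lambda^0$ have regular rows $1,\dots,n-1$. Let $\Lambda$ be the set of patterns obtained by adding integers to the entries of these rows. The Gelfand–Zeitlin module $G$ has a basis $|\lambda\rangle$, $\lambda\in\Lambda$, of weights $\operatorname{wt}\lambda$. With $\{a\}=(q^a-q^{-a})/(q-q^{-1})$, the Chevalley generators act by
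$$
\begin{aligned}
\mathsf e_r|\lambda\rangle&=\sum_i\frac{\prod_j\{\alpha_{r,i}-\alpha_{r-1,j}-1\}}{\prod_{j>i}\{\alpha_{r,i}-\alpha_{r,j}-1\}\{\alpha_{r,i}-\alpha_{r,j}\}}\,|\lambda+1_{r,i}\rangle,\\
\mathsf f_r|\lambda\rangle&=-\sum_i\frac{\prod_j\{\alpha_{r,i}-\alpha_{r+1,j}+1\}}{\prod_{j<i}\{\alpha_{r,i}-\alpha_{r,j}\}\{\alpha_{r,i}-\alpha_{r,j}+1\}}\,|\lambda-1_{r,i}\rangle
\end{aligned}\tag{3}
$$
[FJM, Proposition 5.2]. The *Wakimoto module* is $\widehat G$.

### 2.3. States

An *$\ell$-weight* is a joint generalized eigenvalue of the currents $\psi^\pm$. All $\ell$-weights below are rational. We record them by their divisors, poles minus zeros, in the group ring $\mathbb Z[\mathbb C^\times]$ with basis $[a]$. The divisor of $A_a$ is $-\Pi_r[a]$, where
$$\Pi_r=(1-[t_1])(1-[t_2])(1-[t_3]).$$
By (N), no factor of $\Pi_r$ is a zero divisor.

The Fock module $\mathcal F_c(a)$ is the simple module of highest $\ell$-weight $t_c^{-1/2}(z-t_ca)/(z-a)$. Its $\ell$-weights are indexed by Young diagrams. Each box $(i,j)$, with $i,j\ge0$, contributes a factor $A_b$, where $b=at_{c'}^it_{c''}^j$ and $\{c,c',c''\}=\{1,2,3\}$ [FFJMM]. Define
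$$W(\lambda)=\mathop{\boxtimes}_{r=1}^n\Big(\bigotimes_{i=1}^r\mathcal F_3(p_{r-1}\tilde u\,t^{\alpha_{r,i}})\otimes\bigotimes_{j=1}^{r-1}\mathcal F_1(\tilde u\,t^{\alpha_{r-1,j}+1})\Big).$$
We use this module only when the spectral parameters in each bracket lie in distinct $\Gamma$-cosets. Each bracket is then the simple module with the product highest $\ell$-weight (Lemma 8).

An *$r$-configuration over $\lambda$* is an array $h=(h_{k,i})$ with columns indexed by $k\in\mathbb Z$. It consists of

- $r$ right rays $h_{1,i}\ge h_{2,i}\ge\cdots$, eventually equal to $\alpha_{r,i}$;
- $r-1$ left rays $h_{0,j}\ge h_{-1,j}\ge\cdots$, eventually equal to $\alpha_{r-1,j}$.

Each ray encodes a Young diagram. Put
$$\langle k,b\rangle=\tilde u\,t_1^kt^b\quad(k\ge0),\qquad \langle k,b\rangle=\tilde u\,t_3^{-k}t^b\quad(k\le0).$$
Let $c(h)$ be the sum of $[\langle k,b\rangle]$ over all $(k,i)$ and all $b$ with $\gamma<b\le h_{k,i}$, where $\gamma$ is the limit of the ray through $(k,i)$. Let $|h|$ be the number of terms. With $X_r=\sum_i[\tilde u\,t^{\alpha_{r,i}}]$, set
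$$\omega_r^0(\lambda)=(1-[t_3])[t_3^{-1}]X_r+(1-[t_1])[t]X_{r-1},\qquad \omega_r(h)=\omega_r^0(\lambda)-\Pi_r\,c(h).\tag{4}$$

A *state over $\lambda$* is a tuple $(h^1,\dots,h^n)$ in which $h^r$ is an $r$-configuration. It has depth $\sum_r|h^r|$, weight $\operatorname{wt}\lambda$, and $\ell$-weight $(\omega_r(h^r))_r$.

The *$\mathcal A$-character* $\chi(V)$ is the formal sum recording the dimensions of the joint generalized eigenspaces for depth, weight and $\ell$-weight. We say that *$V$ has the states $\mathcal S$* if $\chi(V)$ is the sum of the contributions of the states in $\mathcal S$. Thus $W(\lambda)$ has all states over $\lambda$.

### 2.4. The theorems

**Theorem 0** ([FJM, Theorem 5.3]). *Assume (I), let $q$ lie outside a certain countable set, and let $\lambda^0$ be generic. Then $\widehat G=\bigoplus_{\lambda\in\Lambda}\mathcal A|\lambda\rangle$ and $\mathcal A|\lambda\rangle\cong W(\lambda)$.*

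**Theorem 1.** *Assume (N), and let rows $1,\dots,n-1$ of $\lambda^0$ be regular.*

(a) *We have $\widehat G=\bigoplus_{\lambda\in\Lambda}T(\lambda)$, where $T(\lambda)$ is an $\mathcal A$-submodule containing $|\lambda\rangle$ and having all states over $\lambda$.*

(b) *Suppose also that row $n$ is regular and that no two entries of adjacent rows are equivalent. Then $T(\lambda)=\mathcal A|\lambda\rangle\cong W(\lambda)$. These modules are simple and pairwise non-isomorphic.*

A *link* is a triple $\epsilon=(r;i,j)$ such that
$$m_\epsilon(\lambda)=\alpha_{r-1,j}-\alpha_{r,i}$$
is an integer. By (3), the patterns with $m_\epsilon<0$ span a submodule $S_\epsilon\subset G$. For a choice $\sigma$ of a sign at each link, let $G^\sigma$ be the image of $\bigcap_{\sigma(\epsilon)=-}S_\epsilon$ in $G/\sum_{\sigma(\epsilon)=+}S_\epsilon$. The *sign of a state at $\epsilon$* is $+$ if $h^r_{0,j}\ge h^r_{1,i}$, and $-$ otherwise.

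**Theorem 2.** *Assume (I), and let $\lambda^0$ be aligned with all rows regular. Then*
$$\widehat{G^\sigma}=\bigoplus_{\lambda\in\Lambda}T^\sigma(\lambda),$$
*where $T^\sigma(\lambda)$ is a simple $\mathcal A$-module whose states are those over $\lambda$ with signs $\sigma$. In particular, $T(\lambda)$ has length $2^{\#\{\text{links}\}}$.*

The sum runs over all of $\Lambda$, including patterns absent from $G^\sigma$. Those summands begin at positive depth.

For $\nu\in\mathbb C^n$, let $\Lambda(\nu)$ be the set of patterns with top row $\nu$ and $\lambda_{r,i}\in\nu_i+\mathbb Z$.

**Theorem 3.** *Assume (N). For every $\nu$, the states of $\widehat\Delta(\nu)$ are the states over patterns in $\Lambda(\nu)$ with $h^r_{0,i}\ge h^r_{1,i}$ for all $i<r$. If a graded highest weight $U$-module $L$ has $\operatorname{ch}L=\sum c_{\nu,N}\,y^N\operatorname{ch}\widehat\Delta(\nu)$, then $\chi(L)=\sum c_{\nu,N}\,y^N\chi(\widehat\Delta(\nu))$.*

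For example, the Weyl–Kac formula now gives $\chi(L)$ for the integrable simple highest weight modules of positive level.

Next, divide $\{1,\dots,n\}$ into intervals, called blocks. Suppose that $\nu_i\ge\nu_{i+1}$ within each block, and that $\nu_i\not\sim\nu_j$ for $i,j$ in different blocks. Let $P(\nu)$ be the $U_q\mathfrak{gl}_n$-module parabolically induced from the finite-dimensional simple Levi module of highest weight $\nu$. For blocks of size one it is $\Delta(\nu)$. For a single block it is the finite-dimensional simple module $V(\nu)$, and $\widehat V(\nu)$ is the *Weyl module*.

Call $\lambda\in\Lambda(\nu)$ *dominant* if $\lambda_{r,i}\ge\lambda_{r,i+1}$ within each block. Write $k\to k'$ if $k'=k\pm1$ and $|k'|=|k|+1$. A configuration is *interlacing* if, for all $k\to k'$ and whenever the entries exist,
$$h_{k',i}\le h_{k,i},\qquad\text{and}\qquad h_{k,i}<h_{k',i+1}\ \text{ if $i,i+1$ lie in one block.}\tag{5}$$

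**Theorem 4.** *Assume (I). Then*
$$\widehat P(\nu)\cong\bigoplus_{\lambda\in\Lambda(\nu)\ \mathrm{dominant}}\ \mathop{\boxtimes}_{r=1}^n\mathcal N_r(\lambda_r,\lambda_{r-1}).$$
*Here $\mathcal N_r$ is a simple highest weight $\mathcal E^{(r)}$-module. It has an eigenbasis indexed by the interlacing $r$-configurations $h$, of depth $|h|$ and $\ell$-weight $\omega_r(h)$. Distinct states of $\widehat P(\nu)$ have distinct $\ell$-weights.*

For one block, interlacing configurations encode the plane partitions with a pit studied in [FJMM1, BFM].

Finally, let $U'\subset U$ be the copy of $U'_q\widehat{\mathfrak{gl}}_{n-1}$ of level $\kappa$ that commutes with $\mathcal E^{(n)}$. It is the vertical subalgebra of the algebra $\mathcal E_{n-1}^{0|n-1}$ of [FJMM3] and [FJM, §1]. Denote its Weyl modules by $\widehat V'(\mu)$.

**Theorem 5.** *Assume (I), and let $\nu_1\ge\dots\ge\nu_n$. As a $U'\otimes\mathcal E^{(n)}$-module,*
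$$\widehat V(\nu)\cong\bigoplus_{\substack{\mu_1\ge\dots\ge\mu_{n-1}\\ \mu_i\in\nu_1+\mathbb Z}}\widehat V'(\mu)\otimes\mathcal N_n(\nu,\mu).$$
*Both families of factors consist of pairwise non-isomorphic simple modules. Every $U'$-endomorphism of $\widehat V(\nu)$ agrees, on any given finite set of vectors, with an element of $\mathcal E^{(n)}$.*

## 3. Specialization

Let $R$ be the $\mathbb Q$-algebra generated by $q^{\pm1/2}$, $d^{\pm1/2}$, $u^{\pm1}$ and the inverses of $1-q^j$ and $1-p_r^j$, for $j\ge1$ and $0\le r\le n$. We check that all the constructions above have coefficients in $R$.

*Heisenberg generators.* The matrix $(a_{i,j}(m))$ of [FJM, §3.1] has determinant
$$(\{m\}/m)^n\,q^{nm}(1-p_0^m)(1-p_n^{-m}).$$
Its minor with index $0$ removed is $(\{m\}/m)^{n-1}\{nm\}/\{m\}$. Both are units of $R$. So over $R$ we can replace the $H_{0,m}$ by generators $Z_m$ of a nondegenerate Heisenberg algebra commuting with $U'_q\widehat{\mathfrak{sl}}_n$. The passage between Drinfeld and Chevalley generators, and the exponentials in the evaluation map, also have coefficients in $R$.

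*Fusion.* Take a product of currents $E_i(z_i)$ with distinct indices, or a similar product of the $F_i(z_i)$. Multiply it by the polynomial from the quadratic relation for each adjacent pair of indices. In the result, any current can be moved to the right. Each homogeneous component of its value on a vector is therefore a Laurent polynomial.

Fusion substitutes unit multiples of $z$ for the $z_i$. For the currents in the evaluation map, no further division by a nonmonomial is needed. For $\mathcal E^{(r)}$, one linear factor must be divided out, and it becomes a unit multiple of $(1-p_{r-1})z$ or $(1-p_r)z$. The normalizing constants in [FJM, §3.3] are units too.

*The Miki automorphism.* Over $R$, quantum toroidal $\mathfrak{gl}_1$ is generated by $E_{0,0},F_{0,0},H_{0,\pm1}$. The Miki automorphism permutes these four elements up to units [FJM, §A.4]. Thus the modes of $e,f,\psi^\pm$ generate the same $R$-algebra as the modes of the fused currents.

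A *point* is a tuple $s=(q^{1/2},d^{1/2},u,(q^{\lambda^0_{r,i}}))$ satisfying (N). For Verma modules we use the coordinates $q^{\nu_i}$ instead. We say that $s'$ *specializes to* $s$ if every polynomial relation over $\mathbb Q$ among the coordinates of $s'$ holds at $s$.

In that case, the extension theorem for places [AM, Chapter 5] gives a valuation ring $\mathcal O$ of $\mathbb C$ and a homomorphism $\varphi:\mathcal O\to\mathbb C$ sending $s'$ to $s$, whose kernel is the maximal ideal. Elements with nonzero image are units. Hence $\mathcal O$ contains $R$ and the coefficients in (3), evaluated at $s'$. *Reduction* means applying $-\otimes_{\mathcal O,\varphi}\mathbb C$.

**Lemma 6.** *Let $s'$ satisfy (I) and specialize to $s$. Let $M',M$ be the corresponding Verma modules, or Gelfand–Zeitlin modules, or subquotients of the latter spanned by corresponding patterns.*

(a) *The module $\widehat{M'}$ has a free $\mathcal O$-form $\mathcal L$, graded by depth and weight and stable under the generators of $U$ and $\mathcal A$, whose reduction is $\widehat M$.*

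(b) *Let $Y'\subset\widehat{M'}$ be a subspace graded by depth and weight, finite-dimensional in each depth, and stable under all $\psi^\pm$. The reduction $Y$ of $Y'\cap\mathcal L$ embeds in $\widehat M$. If $Y'$ has the states $\mathcal S$, then $Y$ has the corresponding states at $s$. If $Y'$ is $\mathcal A$-stable, so is $Y$.*

*Proof.* (a) When $q$ is not a root of unity, $U_q^-(\widehat{\mathfrak{sl}}_n)$ has the classical character and is a free right $U_q^-(\mathfrak{sl}_n)$-module [B, BK]. At $s'$, consider the $\mathcal O$-subalgebra generated by $\mathsf f_0,\dots,\mathsf f_{n-1}$. Its weight spaces are finitely generated and torsion-free, hence free. Its reduction satisfies the Serre relations and has the classical character, so it is $U_q^-(\widehat{\mathfrak{sl}}_n)$ at $s$.

The same argument for $\mathfrak{sl}_n$ gives an $\mathcal O$-form $M_{\mathcal O}$ in the Verma case. In the other cases, let $M_{\mathcal O}$ be the $\mathcal O$-span of the patterns.

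Choose monomials $b$ in the $\mathsf f_i$ that form a right $U_q^-(\mathfrak{sl}_n)$-basis at $s$. By Nakayama's lemma they form such a basis over $\mathcal O$. Put
$$\mathcal L=\mathcal O[Z_{-1},Z_{-2},\dots]\otimes\bigoplus_b b\otimes M_{\mathcal O}.$$
This is stable under the Chevalley and Heisenberg generators and reduces to $\widehat M$. By the discussion above it is stable under the generators of $\mathcal A$.

(b) Over a valuation ring, a saturated submodule of a finite free module is a free direct summand. Each graded piece of $Y'$ lies in the span of finitely many basis vectors of $\mathcal L$. Hence $Y$ embeds in $\widehat M$ and has the same graded dimension as $Y'$.

In each graded piece, choose a complete flag stable under all $\psi^\pm$, intersect it with $\mathcal L$, and reduce. The eigenvalues on $Y$ are then the images under $\varphi$ of those on $Y'$. The last assertion is clear. ∎

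Every point is a specialization of one with algebraically independent coordinates. So under (N) the formulas of [FJM] define an action of $\mathcal A$ on $\widehat M$ satisfying (1). These formulas involve only the $U$-action. They therefore pass to subquotients and commute with $U$-homomorphisms.

The same argument applies to the vertex operator realization of $\mathcal F_c(a)$, which is defined over $R[a^{\pm1}]$ (see [FJM2, §2.3]). Its reduction is simple, because the Heisenberg subalgebra already acts irreducibly. Thus the description of Fock modules in §2.3 holds under (N).

## 4. Four lemmas

The first two lemmas are versions of standard arguments; compare [MY] and [FFJMM].

Let $V$ be a graded module for the relations (1) with finite-dimensional graded pieces. The $z^{-1}$-coefficient $\psi_1$ of $\psi^+$ satisfies $[\psi_1,f(w)]=Cwf(w)$, where $C$ is a nonzero multiple of $\prod_i(1-t_i)$. Hence on each graded piece $f(w)$ is killed by a nonzero polynomial in $w$.

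By the Chinese remainder theorem, on each piece there is a finite decomposition $f=\sum_{a\in\mathbb C^\times}f^a$. Here $f^a(w)$ is a polynomial multiple of $f(w)$ and is killed by a power of $w-a$. Similarly $e=\sum_a e^a$.

**Lemma 7.** (a) *The modes of $f^a$ multiply $\ell$-weights by $A_a$, and those of $e^a$ multiply them by $A_a^{-1}$.*

(b) *Let $v$ be a homogeneous eigenvector whose rational $\ell$-weight $\Psi$ has a pole at $a$. If $\Psi A_a$ does not occur in $V$, then $f^a(w)e^a(z)v\ne0$.*

*Proof.* (a) Filter the span of the modes of $f^a(w)$ by the spans of the modes of $(w-a)^jf^a(w)$. On each quotient, conjugation by $\psi^\pm(z)$ is multiplication by $A_a(z)$. The case of $e^a$ is the same.

(b) Choose a polynomial $\pi$ equal to $1$ to high order at $a$. Require it to vanish to high order at the other poles of $\Psi$ and at the finitely many other points occurring in the adjacent depths. Multiply the commutator relation by $\pi(z)\pi(w)$ and apply it to $v$.

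By (a), $f^a(w)v=0$, so the left side is $-f^a(w)e^a(z)v$. The right side is the contribution of the pole $a$ to $\Psi^+-\Psi^-$, which is nonzero. ∎

**Lemma 8.** *The tensor product of Fock modules with spectral parameters $a_i$ in distinct $\Gamma$-cosets is well defined and simple. Its $\ell$-weights are the products of those of the factors.*

*Proof.* By Lemma 7(a), the currents $e,f$ on the $i$-th factor have components only at points of $a_i\Gamma$. By (1), on each graded piece $\psi^+-\psi^-$ is killed by a polynomial with roots in $a_i\Gamma$. So $\psi^\pm$ are expansions of one rational function $\psi$, regular outside $a_i\Gamma$. It is invertible there, because its eigenvalues have no zeros there. Therefore the Drinfeld coproduct formulas
$$e=\sum_i\psi\otimes\dots\otimes\psi\otimes e\otimes1\otimes\dots\otimes1,\qquad f=\sum_i1\otimes\dots\otimes1\otimes f\otimes\psi\otimes\dots\otimes\psi$$
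make sense, together with $\psi\otimes\dots\otimes\psi$.

They satisfy (1). The relations with $\psi$ hold term by term. The cross terms in $[e,f]$ vanish because $A_w(z)A_z(w)=1$. The $i$-th diagonal term gives the contribution of the poles in $a_i\Gamma$.

The $i$-th summand of $e$ is $\sum_{a\in a_i\Gamma}e^a$. A vector killed by $e$ is therefore killed by each summand. By invertibility of the factors $\psi$, it is killed by $e$ acting in each tensor factor separately, so it is a multiple of the top vector. The same argument for the transpose of $f$ shows that the top vector is cyclic. These two facts imply simplicity. ∎

Call a finite sequence *ordered* if any two of its terms that differ by an integer occur in strictly increasing order.

**Lemma 9.** *Let $\lambda-\lambda'$ be integral, with $|\lambda_n|=|\lambda'_n|$. Suppose $\omega_r^0(\lambda)\equiv\omega_r^0(\lambda')\pmod{\Pi_r}$ for all $r$. Then $\lambda=\lambda'$ in each of these cases:*

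(a) *the top rows are equal and the other rows are regular;*

(b) *(I) holds, both patterns are aligned, and all rows $\alpha_r,\alpha'_r$ are ordered.*

*Proof.* Suppose inductively that the rows $r-1$ agree. Cancelling $1-[t_3]$ in (4) gives
$$X_r-X_r'\in(1-[p_r])(1-[t])\,\mathbb Z[\mathbb C^\times].$$

(a) For $r<n$, restrict to one $\Gamma$-coset. We find that $[x]-[t^mx]$ lies in this ideal, where $x=\tilde u\,t^{\alpha_{r,i}}$ and $m=\alpha'_{r,i}-\alpha_{r,i}$. The homomorphism $\sum n_a[a]\mapsto\prod a^{n_a}$ is trivial on the ideal. Hence $t^m=1$ and $m=0$.

(b) The multisets $X_r$ and $X'_r$ agree modulo $p_r^{\mathbb Z}$. If $t^{\alpha_{r,i}-\alpha'_{r,j}}\in p_r^{\mathbb Z}$, the exponent is an integer by alignment, and then zero by (I). So the rows agree as multisets. They are ordered and congruent entrywise modulo $\mathbb Z$, so they are equal. ∎

Now assume (I) and fix an aligned pattern $\lambda$. In a configuration, call the position $Q=(k',j)$ an *outer neighbour* of $P=(k,i)$ if $k\to k'$ and $h_P-h_Q\in\mathbb Z$. We then call $P$ an *inner neighbour* of $Q$.

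Two states over $\lambda$ lie in the same *chamber* if, for every $r$ and every such pair, the inequality $h_P\ge h_Q$ holds for both states or for neither. A state is *ordered* if all its columns are ordered.

**Lemma 10.** *Let the states of an $\mathcal A$-module $V$ form a set $\mathcal S$ of ordered states over $\lambda$.*

(a) *Distinct states in $\mathcal S$ have distinct $\ell$-weights, so each determines a line in $V$.*

(b) *If a chamber is contained in $\mathcal S$, all its lines generate the same submodule.*

(c) *If $\mathcal S$ is a chamber, then $V$ is simple. It is an outer tensor product of simple highest weight modules whose eigenbases are indexed by the $n$ factors of the chamber.*

*Proof.* Fix $r$. By (I) and alignment, the map $(k,b)\mapsto\langle k,b\rangle$ is injective when $b$ ranges over integer translates of the entries of $\alpha_r$ and $\alpha_{r-1}$. Consider the infinite formal sum
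$$\Theta(h)=\sum_{k,i}[\langle k,h_{k,i}\rangle].$$
Let $h^0$ be the configuration with constant rays. Telescoping gives
$$\Theta(h)-\Theta(h^0)=(1-[t^{-1}])\,c(h),\tag{6}$$
and also $\omega_r^0(\lambda)=[t](1-[t_1])(1-[t_3])\Theta(h^0)$. Since $t_1t\,t_3=1$, it follows that
$$\omega_r(h)=\big(1+[t]-[t_1^{-1}]-[t_3^{-1}]\big)\Theta(h).\tag{7}$$

(a) By (4), $\omega_r(h)$ determines $c(h)$. By (6), it then determines each column as a multiset. An ordered column is determined by this multiset.

(b) We first treat one step. Suppose that lowering an entry $h_P=b$ in column $k$ by one keeps the state in its chamber. Put $a=\langle k,b\rangle$. By (7), the coefficient of $[a]$ in $\omega_r(h)$ is
$$\#\{i:h_{k,i}\in\{b,b-1\}\}-\#\{\text{outer neighbours of $P$ of value }b\}-\#\{\text{inner neighbours of $P$ of value }b-1\}.$$
A neighbour of either kind would force the lowering to change the chamber. So the coefficient is positive, and the $\ell$-weight has a pole at $a$.

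If a configuration $h'$ over $\lambda$ had divisor $\omega_r(h)-\Pi_r[a]$, then (6) would give $\Theta(h')=\Theta(h)+[a]-[a/t]$. Column $k$ of $h'$ would contain $b$ twice, so this $\ell$-weight does not occur in $V$. By Lemma 7, the lines of the state and of the lowered state generate each other.

It remains to connect the chamber by such steps. It is defined by inequalities $h_P\ge h_Q$ with $Q$ an outer neighbour of $P$, and $h_P>h_Q$ with $Q$ an inner neighbour of $P$. These include the monotonicity of the rays. The chamber is therefore closed under entrywise minimum, and it suffices to connect $h$ to $h'$ when $h'\le h$ entrywise.

Among the finitely many $P$ with $h_P>h'_P$, choose one whose value $h_P$ is minimal, and among those with that value choose one with $|k|$ maximal. Suppose lowering $h_P$ violated an inequality involving $Q$. Then $h_Q>h'_Q$, and either $h_Q=h_P$ with $Q$ outer, or $h_Q=h_P-1$. Both contradict the choice of $P$. So $h_P$ can be lowered, and induction on $|h|-|h'|$ proves (b).

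(c) Simplicity follows from (a) and (b). The chamber has a least state, whose line is killed by every $e(z)$. The states differing from it only in $h^r$ span an $\mathcal E^{(r)}$-module, which is simple by the same argument. The outer product of these modules is simple and has the same highest $\ell$-weight as $V$, so it is isomorphic to $V$. ∎

## 5. Proof of Theorem 1

Choose a point $s'$ with algebraically independent coordinates at which Theorem 0 holds. It specializes to the given point. Let $T(\lambda)$ be the reduction of the summand $\mathcal A|\lambda\rangle$ at $s'$. By Lemma 6, it is an $\mathcal A$-submodule containing $|\lambda\rangle$ and having all states over $\lambda$.

By Lemma 9(a), different $T(\lambda)$ have no common $\ell$-weight. Their sum is therefore direct.

For a finite set $F\subset\Lambda$, let $T(F)$ be the reduction of $\bigoplus_{\lambda\in F}\mathcal A|\lambda\rangle$. It contains $\bigoplus_{\lambda\in F}T(\lambda)$ and has the same graded dimension, so the two are equal. By Theorem 0, each basis vector of the lattice $\mathcal L$ lies in one of these finite sums at $s'$. Hence the $T(F)$ exhaust $\widehat G$. This proves (a).

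Under the hypotheses of (b), Lemma 8 shows that $W(\lambda)$ is simple. It has the same highest $\ell$-weight as $\mathcal A|\lambda\rangle\subset T(\lambda)$, so it is a quotient of $\mathcal A|\lambda\rangle$. It also has the same graded dimension as $T(\lambda)$. This proves (b). ∎

## 6. Proof of Theorem 2

Under the hypotheses every state is ordered. The chambers over $\lambda$ are exactly the sets of states with prescribed signs, and every choice of signs occurs.

By Theorem 1 and Lemmas 9 and 10, $\widehat G$ is a direct sum of lines with distinct $\ell$-weights, indexed by the states. Every submodule is spanned by a union of chambers. We prove the following.

**Claim.** *The submodule $\widehat{S_\epsilon}$ is spanned by the states with sign $-$ at $\epsilon$.*

**Step 1: one link.** Fix $\epsilon=(r;i,j)$. Choose a point $s_\epsilon$ with $m_\epsilon(\lambda^0)=0$ and with coordinates otherwise algebraically independent. Then $\epsilon$ is the only link, and there are two chambers over each pattern.

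Let $\eta$ be an integer array with zero top row such that translation by $\eta$ preserves $m_\epsilon$. There is a field automorphism of $\mathbb C$ fixing $q^{1/2},d^{1/2},u$ and multiplying each $q^{\lambda^0_{a,b}}$ by $q^{\eta_{a,b}}$. By (3), the corresponding semilinear map $|\lambda\rangle\mapsto|\lambda+\eta\rangle$ commutes with the generators of $U_q\mathfrak{gl}_n$.

The automorphism fixes $R$. So this map extends to a semilinear bijection of $\widehat G$ commuting with the generators of $U$ and $\mathcal A$. It preserves $\widehat{S_\epsilon}$ and sends the line of a state to the line of the translated state.

Consequently, the set of signs of the chambers over $\lambda$ that survive in $\widehat G/\widehat{S_\epsilon}$ depends only on $m=m_\epsilon(\lambda)$. Call this set $B_\epsilon(m)\subset\{+,-\}$. Looking at depth zero gives
$$+\in B_\epsilon(m)\quad(m\ge0),\qquad -\notin B_\epsilon(m)\quad(m<0).\tag{8}$$

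**Step 2: the same rule holds at every point.** Let $s$ satisfy the hypotheses of the theorem and have $\epsilon$ as a link. Replace $\lambda^0$ by a pattern in $\Lambda$ with $m_\epsilon=0$. Then $s_\epsilon$ specializes to $s$.

Apply Lemma 6 to the eigenlines in $\widehat{S_\epsilon}$ and in $\widehat{G/S_\epsilon}$. A state occurring in either module at $s_\epsilon$ occurs in the same module at $s$. Each $\ell$-weight occurs only once in $\widehat G$ at $s$. Hence, at $s$ too, a state over $\lambda$ survives in the quotient exactly when its sign at $\epsilon$ belongs to $B_\epsilon(m_\epsilon(\lambda))$.

**Step 3: a character identity determines the rule.** Partition the positions of a pattern into $n$ chains, where chain $a$ has one position in each of the rows $a,\dots,n$. We can arrange that the two positions of any prescribed link are consecutive in a chain.

Choose a point at which $\alpha^0$ is constant along each chain and the coordinates are otherwise algebraically independent. Its links correspond to pairs $a<r$, the link joining rows $r-1$ and $r$ in chain $a$. The integers $m_\epsilon$ are coordinates on $\Lambda$, and
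$$e^{\operatorname{wt}\lambda}=e^{\operatorname{wt}\lambda^0}\prod_\epsilon z_\epsilon^{m_\epsilon(\lambda)},\qquad z_\epsilon=e^{\varepsilon_r-\varepsilon_a}.$$

Let $g_m^+$ be the sum of $y^{|\rho|+|\pi|}$ over pairs of partitions with $m+\pi_1\ge\rho_1$. Let $g_m^-$ be the sum over the remaining pairs. These series count the two rays at a link according to their sign. Put
$$b_\epsilon(z)=\sum_{m\in\mathbb Z}z^m\sum_{\varsigma\in B_\epsilon(m)}g_m^\varsigma,$$
$$b(z)=\sum_{m\in\mathbb Z}z^mg_m^+=\sum_{\rho,\pi}\frac{y^{|\rho|+|\pi|}z^{\rho_1-\pi_1}}{1-z}=\frac1{1-z}\prod_{N\ge1}\frac1{(1-zy^N)(1-z^{-1}y^N)}.$$

Consider $G^+=G/\sum_\epsilon S_\epsilon$, whose character is $e^{\operatorname{wt}\lambda^0}\prod_\epsilon(1-z_\epsilon)^{-1}$. We compute $\operatorname{ch}\widehat{G^+}$ both from Step 2 and from (2). Each $r$-configuration has one ray belonging to no link. After cancelling $e^{\operatorname{wt}\lambda^0}\prod_N(1-y^N)^{-n}$, we obtain
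$$\prod_\epsilon b_\epsilon(z_\epsilon)=\prod_\epsilon b(z_\epsilon).\tag{9}$$

By (8), there are numbers $c_{\epsilon,m}\in\{0,1\}$ such that
$$b_\epsilon(z)-b(z)=\sum_{m\ge0}c_{\epsilon,m}z^mg_m^--\sum_{m<0}c_{\epsilon,m}z^mg_m^+.$$
Here $g_m^-=y^{m+1}+\cdots$ for $m\ge0$, and $g_m^+=y^{-m}+\cdots$ for $m<0$. In particular, $b_\epsilon/b\in1+y\,\mathbb Z[z^{\pm1}][[y]]$.

Suppose some $b_\epsilon-b$ is nonzero, and let $N\ge1$ be the least order in $y$ among these differences. Divide (9) by its right side and take the coefficient of $y^N$:
$$\sum_\epsilon(1-z_\epsilon)\big(c_{\epsilon,N-1}z_\epsilon^{N-1}-c_{\epsilon,-N}z_\epsilon^{-N}\big)=0.$$
Distinct negative roots are not proportional. So each monomial $z_\epsilon^{\pm N}$ occurs in only one term of the expanded sum. Thus all $c_{\epsilon,N-1}$ and $c_{\epsilon,-N}$ vanish, contradicting the choice of $N$.

Hence $B_\epsilon(m)=\{+\}$ for all $m$, and the Claim follows from Step 2.

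Induction is exact, so it respects finite sums and intersections of submodules. By the Claim, $\widehat{G^\sigma}$ has exactly the states with signs $\sigma$. It is the direct sum of the corresponding subquotients of the $T(\lambda)$. Each of them is simple by Lemma 10(c). ∎

## 7. Proofs of Theorems 3 and 4

### Proof of Theorem 3

First let $q^{1/2},d^{1/2},u,q^{\nu_1},\dots,q^{\nu_n}$ be algebraically independent. Take $\lambda^0_{r,i}=\nu_i$, so the links are the triples $(r;i,i)$.

The quotient $G^+$ has the character of $\Delta(\nu)$ and contains the highest weight vector $|\lambda^0\rangle$. At this point $\Delta(\nu)$ is simple, so $G^+\cong\Delta(\nu)$. Theorem 2 gives the asserted states. Applying Lemma 6 to each weight space of $\widehat\Delta(\nu)$ gives the same states at every point satisfying (N).

Both $\operatorname{ch}$ and $\chi$ are additive along local composition series. Characters of simple highest weight modules are unitriangular with respect to Verma characters. So the given identity for $\operatorname{ch}L$ is an identity of composition multiplicities, and it holds for $\chi$ as well. ∎

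### Proof of Theorem 4

**Antisymmetrization.** Let $\Phi_r(\alpha,\beta)$ be the generating sum, by depth and $\ell$-weight, of the $r$-configurations with right limits $\alpha$, left limits $\beta$, and $h_{0,i}\ge h_{1,i}$ for all $i<r$. Let $\mathcal W_r$ be the group of permutations of $\{1,\dots,r\}$ preserving blocks. Put
$$D_r(\alpha,\beta)=\sum_{w\in\mathcal W_r}\operatorname{sgn}(w)\,\Phi_r(w\alpha,\beta).$$

The Weyl character formula for the Levi subalgebra gives $\operatorname{ch}P(\nu)=\sum_{w\in\mathcal W_n}\operatorname{sgn}(w)\operatorname{ch}\Delta(w\cdot\nu)$. The dot action permutes the numbers $\alpha_{n,i}$. By Theorem 3,
$$\chi(\widehat P(\nu))=\sum_{\lambda\in\Lambda(\nu)}e^{\operatorname{wt}\lambda}D_n(\alpha_n,\alpha_{n-1})\prod_{r<n}\Phi_r(\alpha_r,\alpha_{r-1}).$$
Only finitely many terms have a given depth and weight, so we may rearrange the sum.

For $w\in\mathcal W_{r-1}$ we have $\Phi_r(w\alpha,w\beta)=\Phi_r(\alpha,\beta)$. Hence $D_r(\alpha,\beta)$ is antisymmetric in $\beta$ under $\mathcal W_{r-1}$. Permuting a row of $\alpha$ does not change $\operatorname{wt}\lambda$. We may therefore restrict the sum to ordered rows $\alpha_{n-1}$, replacing $\Phi_{n-1}$ by $D_{n-1}$. Continuing downwards gives
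$$\chi(\widehat P(\nu))=\sum_{\lambda\ \mathrm{dominant}}e^{\operatorname{wt}\lambda}\prod_{r=1}^nD_r(\alpha_r,\alpha_{r-1}).\tag{10}$$

**Paths.** We evaluate $D_r$ with the lattice paths that [BFM] use for ordinary characters. Work in one block, and identify its class of heights modulo $\mathbb Z$ with $\mathbb Z$.

Take the graph with vertices $(k+\frac12,b)$, where $k,b\in\mathbb Z$. Horizontal edges point right. Vertical edges point up at negative abscissae and down at positive abscissae. Two rays with $h_{0,i}\ge h_{1,i}$ form a path whose horizontal edge over $k$ has height $h_{k,i}$. The unpaired right ray is a path starting at $(\frac12,+\infty)$.

By (6) and (7), depth and $\ell$-weight depend only on the multiset of horizontal edges. The Lindström–Gessel–Viennot involution, which exchanges tails at an intersection, therefore preserves both. It cancels all intersecting families in $D_r$.

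A nonintersecting family preserves the order of the endpoints, so its permutation is the identity. Disjointness of its vertical segments is exactly the second condition in (5). Thus $D_r$ is the sum over interlacing configurations.

**One chamber.** Condition (5) makes every column ordered. Indeed, $h_{k',i}\le h_{k,i}<h_{k',i+1}$ handles $k'\ne0$, and $h_{0,i}<h_{1,i+1}\le h_{0,i+1}$ handles column $0$. It follows that (5) is equivalent to
$$h_{k,i}\ge h_{k',j}\iff j\le i$$
for all $k\to k'$ and all $i,j$ in one block. So the interlacing states over $\lambda$ form one chamber, provided they exist.

To construct one, renumber a block so that it has indices $1,\dots,a$ in row $r$. Extend each of its two increasing sequences of limits to an infinite sequence $\gamma$, by appending the terms $\gamma_j=C+j$ with the same large $C$. Set
$$h_{k,i}=\gamma_{i+s}-s,\qquad s=\max(0,a+1-|k|),$$
using the right limits for $k\ge1$ and the left limits for $k\le0$. This satisfies (5).

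**Splitting.** In each weight space of $\widehat P(\nu)$, group the generalized eigenspaces by the classes of their divisors modulo $\Pi_1,\dots,\Pi_n$. By Lemma 7(a), each group is an $\mathcal A$-submodule. By (10) and Lemma 9(b), the groups correspond to the dominant patterns. Lemma 10 now gives all the assertions. ∎

*Example.* Let $n=2$ and $\nu=(0,0)$, so $\alpha_2=(0,1)$. The pattern with $\lambda_{1,1}=0$ has one state of depth zero and two of depth one. The patterns with $\lambda_{1,1}=\pm1$ each have one state of depth one, and the others have none. The total at depth one is $4=\dim\mathfrak{gl}_2$, as (2) requires.

## 8. Proof of Theorem 5

**Weyl modules are simple.** By Theorem 4, a nonzero $U$-submodule of $\widehat V(\nu)$ is spanned by lines of states, so it is graded. Its component of least depth is a finite-dimensional $U_q\mathfrak{gl}_n$-module. Choose a highest weight vector $v$ in that component, of dominant weight $\nu'$.

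Then $v$ is the image of the generator of $\widehat\Delta(\nu')$. By Theorem 3 its $\ell$-weight is $(\omega_r^0(\lambda'))_r$, where $\lambda'_{r,i}=\nu'_i$. By Theorem 4 this is also the $\ell$-weight of a state over a dominant $\lambda\in\Lambda(\nu)$. Lemma 9(b) gives $\lambda=\lambda'$, and then (4) gives $c(h^r)=0$ for all $r$. So $v$ has depth zero and generates $\widehat V(\nu)$.

The same argument applies to $\widehat V'(\mu)$ when $n>2$. When $n=2$, that module is a Fock module of a nondegenerate Heisenberg algebra. The modules $\widehat V'(\mu)$ have different highest weights, so they are pairwise non-isomorphic.

**The modules $\mathcal N_n(\nu,\mu)$ are pairwise non-isomorphic.** An isomorphism between those for $\mu$ and $\mu'$ would give, by (4),
$$(1-[t_1])(X_{n-1}-X'_{n-1})\in\Pi_n\,\mathbb Z[\mathbb C^\times].$$
Then $X_{n-1}$ and $X'_{n-1}$ agree modulo $p_{n-1}^{\mathbb Z}$. As in Lemma 9(b), condition (I) forces $\mu=\mu'$.

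**The decomposition.** By Theorem 4, the isotypic decomposition under $\mathcal E^{(n)}$ has the form
$$\widehat V(\nu)=\bigoplus_\mu Y_\mu\otimes\mathcal N_n(\nu,\mu).$$
Since $U'$ commutes with $\mathcal E^{(n)}$, each $Y_\mu$ is a graded $U'$-module. Its character counts the interlacing tuples $(h^1,\dots,h^{n-1})$ over dominant patterns with top row $\mu$. By Theorem 4 for $\mathfrak{gl}_{n-1}$ with the same $q$ and $\kappa$, this equals $\operatorname{ch}\widehat V'(\mu)$. For $n=2$ the equality is immediate, since there is a single ray.

In particular, the depth-zero part of $Y_\mu$ is the finite-dimensional simple module of highest weight $\mu$. This gives a nonzero map $\widehat V'(\mu)\to Y_\mu$. It is injective by simplicity and surjective by equality of characters.

By Schur's lemma,
$$\operatorname{End}_{U'}\widehat V(\nu)=\prod_\mu\operatorname{End}_{\mathbb C}\mathcal N_n(\nu,\mu).$$
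The $\mathcal N_n(\nu,\mu)$ are pairwise non-isomorphic simple $\mathcal E^{(n)}$-modules with only scalar endomorphisms. The Jacobson density theorem gives the last assertion. ∎

## References

- **[AM]** M. Atiyah, I. Macdonald, *Introduction to Commutative Algebra*, Addison-Wesley, 1969.
- **[B]** J. Beck, Convex bases of PBW type for quantum affine algebras, *Comm. Math. Phys.* 165 (1994).
- **[BK]** J. Beck, V. Kac, Finite-dimensional representations of quantum affine algebras at roots of unity, *J. Amer. Math. Soc.* 9 (1996).
- **[BFM]** M. Bershtein, B. Feigin, G. Merzon, Plane partitions with a "pit": generating functions and representation theory, arXiv:1512.08779.
- **[BMRT]** M. Bershtein, E. Mukhin, L. Rybnikov, A. Trufanov, Athinization of irreducible $\widehat{\mathfrak{gl}}_n$-modules with dominant highest weights, arXiv:2607.07653.
- **[FFJMM]** B. Feigin, E. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Quantum continuous $\mathfrak{gl}_\infty$: semi-infinite construction of representations, *Kyoto J. Math.* 51 (2011).
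- **[FJM]** B. Feigin, M. Jimbo, E. Mukhin, Evaluation modules for quantum toroidal $\mathfrak{gl}_n$ algebras, *Progr. Math.* 337 (2021), 393–425. Numbering follows arXiv:1709.01592.
- **[FJM2]** B. Feigin, M. Jimbo, E. Mukhin, Extensions of a commuting pair of quantum toroidal $\mathfrak{gl}_1$, arXiv:2512.21750.
- **[FJMM1]** B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Quantum toroidal $\mathfrak{gl}_1$ algebra: plane partitions, *Kyoto J. Math.* 52 (2012).
- **[FJMM2]** B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Representations of quantum toroidal $\mathfrak{gl}_n$, *J. Algebra* 380 (2013), 78–108.
- **[FJMM3]** B. Feigin, M. Jimbo, T. Miwa, E. Mukhin, Branching rules for quantum toroidal $\mathfrak{gl}_n$, *Adv. Math.* 300 (2016), 229–274.
- **[FM]** M. Freitas, E. Mukhin, Thin modules for quantum toroidal $\mathfrak{gl}_n$, arXiv:2611.41233.
- **[JM]** M. Jimbo, E. Mukhin, Combinatorial bases in quantum toroidal $\mathfrak{gl}_2$ modules, arXiv:2403.16705.
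- **[Mi]** K. Miki, Toroidal and level 0 $U'_q(\widehat{sl}_{n+1})$ actions on $U_q(\widehat{gl}_{n+1})$ modules, *J. Math. Phys.* 40 (1999).
- **[MY]** E. Mukhin, C. Young, Affinization of category $\mathcal O$ for quantum groups, *Trans. Amer. Math. Soc.* 366 (2014).
- **[PR]** T. Procházka, M. Rapčák, Webs of W-algebras, arXiv:1711.06888; and W-algebra modules, free fields, and Gukov–Witten defects, arXiv:1808.08837.
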